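\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{question}[defi]{Question}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hol}{\mathrm{H}}
\newcommand{\Conn}{\mathbf{Conn}}
\newcommand{\Crys}{\mathbf{Crys}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Prism}{\mathbf{\Delta}}

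\begin{document}

\title{A Simpson correspondence for prismatic crystals without Frobenius liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth variety over a perfect field of characteristic $p$. The known equivalences between all prismatic crystals on $X$ and all nilpotent $p$-connections need a Frobenius lifting modulo $p^2$, which few projective varieties have. We construct such an equivalence, with no Frobenius lifting, whenever $\hol^1$ and $\hol^2$ of the positive symmetric powers of $T_X$ vanish. This applies to flag varieties. The equivalence preserves ranks and cohomology, but it is built from quantized symplectomorphisms of the cotangent bundle and is in general not $\calO_X$-linear modulo $p$. We prove that this cannot be avoided: an equivalence modulo $p^3$ which is $\calO_X$-linear modulo $p$ determines a Frobenius lifting, whether or not it respects tensor products. As a consequence, a projective variety with ample cotangent bundle has no correspondence modulo $p^3$, linear or not.
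\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $k$ be a perfect field of characteristic $p>0$, let $W=\mathrm{W}(k)$, and let $X/k$ be a smooth variety with a smooth formal lifting $\fX/W$. Let $Y$ and $\fY$ be their base changes along the inverse of the Frobenius of $W$, so that the relative Frobenius is a morphism $F:Y\to X$. Crystals in vector bundles on the prismatic site $(X/W)_\Prism$ are the same as crystals in vector bundles on the crystalline site of $Y/W$ (\cite{BS23}, \cite{Ogu22}). Modulo $p$ they are the Hodge--Tate crystals. A Simpson correspondence should identify them with nilpotent Higgs bundles modulo $p$, and with nilpotent $p$-connections on $\fX$ in general.

If $F$ lifts to $\fY\to\fX$, such a correspondence was constructed by Ogus--Vologodsky \cite{OV07} modulo $p$ and by Shiho \cite{Shi15} modulo $p^n$; see \cite{Ogu22} for a prismatic treatment. Wang \cite{Wan24} showed that it is enough to lift $F$ modulo $p^2$. Without a Frobenius lifting, the known results modulo $p^n$ change one of the two categories. One can impose divided powers on the $p$-connections (\cite{Xu19}; modulo $p$, \cite{OV07} and \cite{Ter26}). One can also twist the $p$-connections by a gerbe, as in the work of Bhatt, Heuer, Petrov and Vologodsky announced in \cite[Theorem 5.1.11]{Bha26}.

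Yu \cite{Yu24} proved a conjecture of Bhatt and Lurie \cite{BL22} relating the Hodge--Tate gerbe of $X$ to the obstruction to lifting Frobenius. He showed in particular that a trivialization of this gerbe gives a Frobenius lifting modulo $p^2$. Such liftings are rare: for example, a flag variety has one only if it is a product of projective spaces (\cite{BTLM97}, \cite{AWZ21}). This suggests that Simpson correspondences are equally rare. But trivializations of the gerbe only produce correspondences which respect tensor products, and they leave the following question open.

\begin{question}\label{question}
Is a Frobenius lifting necessary for an equivalence between all prismatic crystals and all nilpotent $p$-connections?
\end{question}

We show that the answer is no. We also find the exact property of an equivalence which does force a Frobenius lifting.

\subsection{Correspondences without Frobenius liftings}

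Write $X_n$, $Y_n$ for the reductions of $\fX$, $\fY$ modulo $p^n$. We consider two stacks on $X_{\mathrm{Zar}}$.
\begin{enumerate}
\item $\Crys_n$ is the stack of quasi-coherent $\calO_{Y_n}$-modules with an integrable quasi-nilpotent connection. These are the quasi-coherent crystals on $Y$ over $W/p^n$ \cite[Theorem 6.6]{BO78}.
\item $\Conn_n$ is the stack of quasi-coherent $\calO_{X_n}$-modules with an integrable quasi-nilpotent $p$-connection. The Leibniz rule is $\nabla(fs)=f\nabla s+p\,s\otimes df$.
\end{enumerate}
Thus $\Conn_1$ consists of the locally nilpotent Higgs modules. Both $\Conn_1$ and $\Crys_1$ are $\calO_X$-linear, the second one through $F^*$.

\begin{defi}\label{defi:simpson}
A \emph{Simpson correspondence modulo $p^n$} is a $W$-linear equivalence of stacks $\Phi:\Conn_n\to\Crys_n$ such that $\Phi(\calO_{X_n},pd)\cong(\calO_{Y_n},d)$, and such that $\Phi$ is $\calO_X$-linear on the objects of $\Conn_1$ with zero Higgs field. We call it \emph{linear} if it is $\calO_X$-linear on all of $\Conn_1$.
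\end{defi}

A Simpson correspondence which respects tensor products is linear, because $M=M\otimes\calO_X$ for $M$ in $\Conn_1$. Our main result is the following. It holds for every $p$.

\begin{theo}\label{theo:main}
Assume that
\begin{equation}\label{eq:vanishing}
\hol^1(X,\Sym^mT_X)=\hol^2(X,\Sym^mT_X)=0\qquad\text{for all }m\geq1 .
\end{equation}
(In particular a formal lifting $\fX$ exists.) Then there are Simpson correspondences $\Phi:\Conn_n\to\Crys_n$ for all $n$, compatible as $n$ varies, with the following properties.
\begin{enumerate}
\item $M$ is coherent, or locally free of rank $r$ over $\calO_{X_n}$, if and only if $\Phi(M)$ is so over $\calO_{Y_n}$.
\item The de Rham complexes of $M$ and $\Phi(M)$ have naturally isomorphic cohomology on $X$.
\item On Higgs modules killed by $\Sym^{p-1}T_X$, the functor $\Phi$ is isomorphic to the inverse Cartier transform of Ogus--Vologodsky.
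\end{enumerate}
In particular, crystals in vector bundles on $(X/W)_\Prism$ are equivalent to vector bundles on $\fX$ with an integrable, topologically quasi-nilpotent $p$-connection.
\end{theo}

\begin{cor}\label{cor:examples}
The conclusion of Theorem \ref{theo:main} holds for the following varieties, where $G$ is a split semisimple simply connected group.
\begin{enumerate}
\item The full flag variety $G/B$, if $p$ is good for $G$. For $G=\mathrm{SL}_r$ this means every $p$.
\item Every flag variety $G/P$, if $p$ is large in terms of the root system.
\item The moduli space of stable representations of the Kronecker quiver with $N$ arrows and coprime dimension vector $(a,b)$, if $p>a^2+b^2$ and $N$ is large in terms of $a,b$.
\end{enumerate}
\end{cor}

So the threefold $\mathrm{SL}_3/B$ answers Question \ref{question} negatively in every characteristic.

We explain the proof. A $p$-connection is a module over a sheaf of algebras $\A$, which quantizes the formal cotangent bundle of $X$ with Planck constant $p$. The equivalences given by two local Frobenius liftings differ by an automorphism of $\A$. Changing the local Frobenius liftings cannot remove these automorphisms unless $F$ lifts globally modulo $p^2$. We use instead a much larger sheaf of groups $\G$ of automorphisms of $\A$, which need not preserve the projection $T^*X\to X$. We parametrize $\G$ by generating functions. This gives a filtration of $\G$ whose graded pieces are controlled by the sheaves $\Sym^mT_X$, and \eqref{eq:vanishing} then kills all obstructions.

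Quantizing a symplectomorphism through a generating function is a classical idea of microlocal analysis \cite{SKK73}. Here the generating functions must be allowed to have denominators, and only their differentials are integral. The use of vanishing conditions like \eqref{eq:vanishing} to control quantizations in characteristic $p$ goes back to Bezrukavnikov--Kaledin \cite{BK08}.

\subsection{Linear correspondences and Frobenius liftings}

Our second result is a converse to the theorems of Shiho and Wang. It makes no assumption about tensor products.

\begin{theo}\label{theo:linear}
Let $n\geq3$, or let $n\geq2$ and $\dim X=1$. A linear Simpson correspondence modulo $p^n$ exists if and only if $F$ lifts to a $W$-morphism $Y_2\to X_2$. Every linear correspondence determines such a lifting canonically.
\end{theo}

The statement is false for $n=1$. On $G/B$, for $p$ larger than the Coxeter number, Bezrukavnikov--Mirkovi\'c--Rumynin \cite{BMR08} split the Azumaya algebra of differential operators along the zero section, and this gives a linear correspondence modulo $p$. Theorem \ref{theo:linear} shows that their correspondence does not lift modulo $p^3$, unless $G/B$ is a product of projective lines. Theorem \ref{theo:main} gives a non-linear one which lifts to $W$.

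Some hypothesis is needed in Theorem \ref{theo:main}.

\begin{cor}\label{cor:ample}
Let $n$ be as in Theorem \ref{theo:linear}.
\begin{enumerate}
\item If $\hol^0(X,T_X\otimes\Sym^mT_X)=0$ for all $m\geq1$, then a Simpson correspondence modulo $p^n$ exists if and only if $F$ lifts to $Y_2\to X_2$.
\item If $X$ is projective of positive dimension and $\Omega^1_X$ is ample, there is no Simpson correspondence modulo $p^n$.
\end{enumerate}
\end{cor}

We do not classify all varieties with a Simpson correspondence. Condition \eqref{eq:vanishing} is not necessary, as canonical liftings of ordinary abelian varieties show. The correspondence of Theorem \ref{theo:main} also depends on choices.

\subsection{Notations}

\begin{enumerate}
\item Varieties are separated and of finite type, and $X$ has pure dimension $d$. We identify the topological spaces of $X$, $Y$, $\fX$ and $\fY$.
\item A \emph{chart} is an affine open $U\subset X$ with \'etale coordinates $x_1,\dots,x_d\in R:=\Gamma(U,\calO_\fX)$. We write $\partial_i=\partial/\partial x_i$. A finite intersection of charts is a chart.
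\item A \emph{local Frobenius lifting} on $U$ is a $W$-morphism $\varphi:\fY|_U\to\fX|_U$ lifting $F$. We also write $\varphi$ for the map on functions. Every chart has one.
\item Quasi-nilpotence means that, on each chart, every section is killed by $\nabla_{\partial_1}^{\alpha_1}\cdots\nabla_{\partial_d}^{\alpha_d}$ for $|\alpha|\gg0$.
\item A bar denotes reduction modulo $p$.
\end{enumerate}

\section{$p$-connections and the local correspondence}

\subsection{The algebra $\A$}

Consider the sheaf of $W$-algebras generated by $\calO_\fX$ and symbols $\xi_v$, left $\calO_\fX$-linear in $v\in T_\fX$, with the relations
\[[\xi_v,f]=p\,v(f),\qquad[\xi_v,\xi_w]=p\,\xi_{[v,w]}.\]
Let $\A$ be its completion for the two-sided ideal $I$ generated by $p$ and the $\xi_v$. On a chart put $\xi_i=\xi_{\partial_i}$. The $\xi_i$ commute, and the sections of $\A$ are the series $\sum_\alpha f_\alpha\xi^\alpha$ with $f_\alpha\in R$. Such a series lies in $I^m$ if and only if $p^{m-|\alpha|}$ divides $f_\alpha$ for all $|\alpha|<m$.

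Let $\A_+$ be the left ideal of series with $f_0=0$. Then $I=p\A+\A_+$, and $\A/\A_+$ is $(\calO_\fX,pd)$. The ring
\[\Ab=\A/p=\prod_{m\geq0}\Sym^mT_X\]
is commutative, and we write $J$ for the image of $I$ in it. The formula $\{a,b\}=[a,b]/p$ gives the usual Poisson bracket on $\Ab$, with $\{\xi_i,f\}=\partial_if$.

Letting $\xi_v$ act by $\nabla_v$ identifies $\Conn_n$ with the left $\A/p^n$-modules which are quasi-coherent over $\calO_{X_n}$ and whose local sections are killed by powers of $I$.

\begin{defi}
Let $\G$ be the sheaf of $W$-algebra automorphisms $\sigma$ of $\A$ such that $\sigma(\A_+)=\A_+$ and $\sigma$ induces the identity of $\A/I=\calO_X$.
\end{defi}

Such a $\sigma$ preserves $I$, so it is continuous. For $\sigma\in\G(U)$ and an $\A|_U$-module $M$, let $M^\sigma$ be the sheaf $M$ on which $a$ acts as $\sigma^{-1}(a)$.

\begin{lemma}\label{lemma:twist}
The functor $M\mapsto M^\sigma$ is an autoequivalence of $\Conn_n|_U$. It preserves coherence, and local freeness of rank $r$ over $\calO_{X_n}$.
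\end{lemma}

\begin{proof}
Filter $M$ by the submodules $M[I^m]$ of sections killed by $I^m$. The graded pieces are $\calO_X$-modules, and they are the same for $M$ and $M^\sigma$. Now $M$ is quasi-coherent if and only if they are quasi-coherent. It is coherent if and only if they are coherent and almost all zero.

A coherent $M$ is locally free over $\calO_{X_n}$ if and only if it is flat over $W/p^n$ and $M/p$ is maximal Cohen--Macaulay over $\calO_X$. The depth of $M/p$ can be computed over the finite $\calO_X$-algebra $\Ab/J^m$ for $m\gg0$, so twisting does not change it. The rank is the length of $M/p$ at the generic points, which is also unchanged.
\end{proof}

\subsection{The local correspondence and its bimodule}

Let $\varphi$ be a local Frobenius lifting on $U$. For $M$ in $\Conn_n|_U$, let $C_\varphi(M)$ be the module $\varphi^*M$ with the connection
\[g\otimes s\longmapsto(1\otimes s)\,dg+\sum_i(g\otimes\xi_is)\,\frac{d\varphi(x_i)}{p}.\]

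\begin{theo}[Shiho, {\cite[Theorem 3.1]{Shi15}}]\label{theo:shiho}
The functor $C_\varphi:\Conn_n|_U\to\Crys_n|_U$ is an equivalence.
\end{theo}

Since $\varphi$ is finite and faithfully flat, $C_\varphi$ preserves and reflects quasi-coherence, coherence and local freeness of rank $r$. It is a linear Simpson correspondence on $U$.

Put
\[P_\varphi=\calO_\fY\otimes_{\varphi,\calO_\fX}\A=\varprojlim_mC_\varphi(\A/I^m).\]
This is an $\calO_\fY$-module with a connection and a commuting right action of $\A$, and $C_\varphi(M)=P_\varphi\otimes_\A M$. The projection $\A\to\A/\A_+$ gives a map $\epsilon:P_\varphi\to\calO_\fY$. A \emph{morphism} between such objects means a continuous, horizontal, $\calO_\fY$-linear map. It is not required to respect the right actions.

\begin{lemma}\label{lemma:transition}
Let $\varphi,\psi$ be local Frobenius liftings on a chart $U$.
\begin{enumerate}
\item The endomorphisms of $P_\varphi$ are the right multiplications $r_a$ by unique elements $a\in\A(U)$. We have $\epsilon r_a=0$ if and only if $a\in\A_+$.
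\item There is an isomorphism $g:P_\psi\to P_\varphi$ with $\epsilon g=\epsilon$.
\item For any such $g$ there is a unique $\sigma_g\in\G(U)$ with $g(qa)=g(q)\sigma_g(a)$. Its reduction $\bar\sigma_g$ fixes $\calO_X\subset\Ab$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{theo:shiho}, the endomorphisms of $P_\varphi$ are the elements of
\[\varprojlim_m\varinjlim_j\Hom_\A(\A/I^j,\A/I^m)=\A(U).\]
The claim about $\epsilon$ follows from the faithfulness of $C_\varphi$.

(2) For $N\in\Crys_n(U)$, Theorem \ref{theo:shiho} gives $\Hom(P_\psi,N)=\Gamma(U,C_\psi^{-1}N)$. This is exact in $N$ because $U$ is affine. Apply it to the sequences
\[0\to C_\varphi\big(\A_+/(\A_+\cap I^m)\big)\to C_\varphi(\A/I^m)\to\calO_{Y_m}\to0 .\]
The terms on the left have surjective transition maps. In the limit we find that $\Hom(P_\psi,P_\varphi)\to\Hom(P_\psi,\calO_\fY)$ is onto. So there is a morphism $g$ with $\epsilon g=\epsilon$, and likewise a morphism $g'$ in the other direction. By (1), $gg'$ and $g'g$ are right multiplications by elements of $1+\A_+$, and these are units.

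(3) Part (1), applied on all charts inside $U$, shows that $gr_ag^{-1}=r_{\sigma_g(a)}$ for a unique automorphism $\sigma_g$ of $\A|_U$, and that $\sigma_g(\A_+)=\A_+$. Modulo $p$, right multiplication by $f\in\calO_X$ is left multiplication by $F^*f$, which commutes with $g$. Hence $\bar\sigma_g(f)=f$.
\end{proof}

\section{The Frobenius lifting of a linear correspondence}

We first prove Theorem \ref{theo:linear}. The idea is that a linear correspondence, together with a local Frobenius lifting, defines a flat connection along the fibres of $T^*X\to X$. Its $p$-curvature tells us how to correct the local lifting.

Let $\Phi$ be a linear Simpson correspondence modulo $p^n$. By restricting it we may assume that $n=3$, or that $n=2$ and $d=1$. For a chart $U$ and $1\leq j\leq n$ put
\[Q_j=\varprojlim_m\Gamma\big(U,\Phi(\A/(p^j\A+I^m))\big),\qquad Q=Q_n .\]
Then $Q$ is a $\Gamma(U,\calO_\fY)$-module with a connection $\nabla$. It has a commuting right action $a\mapsto r_a$ of $\A(U)$, and the two actions of $W$ agree.

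\begin{lemma}\label{lemma:Q}
The module $Q$ is free over $W/p^n$. We have $Q/pQ=Q_1$, and $Q/QI$ is isomorphic to $\Gamma(U,\calO_Y)$ with the connection $d$.
\end{lemma}

\begin{proof}
The functor $\Gamma(U,\Phi(-))$ is exact, and so are inverse limits of systems with surjective transition maps. For $0<j<n$ we apply them to
\[0\to\A/(p^{n-j}\A+I^{m-j})\xrightarrow{\;p^j\;}\A/(p^n\A+I^m)\to\A/(p^j\A+I^m)\to0 .\]
We find that multiplication by $p^j$ on $Q$ factors as $Q\twoheadrightarrow Q_{n-j}\hookrightarrow Q$, with cokernel $Q_j$. Thus $Q/p^jQ=Q_j$, and the kernel of $p^j$ is $p^{n-j}Q$. So $Q$ is free.

The $\xi_i$ give surjections $(\Ab/J^{m-1})^d\to J/J^m$. These maps are graded, so their kernels have surjective transition maps. Hence $Q_1/\sum_iQ_1\xi_i=\Gamma(U,\Phi(\calO_X))$, and $\Phi(\calO_X)\cong(\calO_Y,d)$.
\end{proof}

Choose a local Frobenius lifting $\varphi$ on $U$. For $f\in R$ consider the operator
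\[T_f=\varphi(f)-r_f\quad\text{on }Q.\]
Since $\Phi$ is linear, $T_f$ vanishes on $Q_1=Q/pQ$. As $Q$ is free, we can write $T_f=pD_f$ with $D_f$ a $W$-linear operator, well defined modulo $p^{n-1}$.

\begin{lemma}\label{lemma:D}
The following hold on $Q/pQ$.
\begin{enumerate}
\item $D_f$ commutes with $\calO_Y$. It is additive in $f$, it vanishes for $f\in W$, and $D_{fg}=F^*(f)D_g+F^*(g)D_f$.
\item $[D_f,D_g]=0$.
\item $D_f^{\,p}$ commutes with all $r_a$ and with $\nabla$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $T_f$ commutes with $\calO_\fY$ and is $W$-linear in $f$. We have $T_1=0$ and $T_{fg}=\varphi(f)T_g+T_fr_g$. Divide by $p$, and use that $r_g=F^*(g)$ modulo $p$.

(2) The operators $T_f$ commute, so $p^2[D_f,D_g]=0$ on $Q$. This proves the claim if $n=3$. If $d=1$, part (1) gives $D_f=F^*(\partial_1f)D_{x_1}$, and the claim follows again.

(3) We have $[T_f,r_a]=r_{[f,a]}$, hence $[D_f,r_a]=r_{\{f,a\}}$. The derivation $\{f,-\}=-\sum_i(\partial_if)\,\partial/\partial\xi_i$ of $\Ab$ has zero $p$-th power. Therefore
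\[[D_f^{\,p},r_a]=\mathrm{ad}(D_f)^p(r_a)=0.\]
For a vector field $v$ on $\fY|_U$ we have $[\nabla_v,T_f]=v(\varphi(f))$. So $[\nabla_v,D_f]$ is multiplication by the function $v(\varphi(f))/p$, which commutes with $D_f$. Thus $\mathrm{ad}(D_f)^2(\nabla_v)=0$, and $[D_f^{\,p},\nabla_v]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:linear}]
By Lemmas \ref{lemma:Q} and \ref{lemma:D}, $D_f^{\,p}$ induces a horizontal $\calO_Y$-linear endomorphism of $Q/QI\cong(\Gamma(U,\calO_Y),d)$. It is therefore multiplication by $c_\varphi(f)^p$ for a unique $c_\varphi(f)\in\Gamma(U,\calO_Y)$. All operators in the identities of Lemma \ref{lemma:D}(1) commute with each other. Raising these identities to the $p$-th power shows that $c_\varphi$ is a $k$-derivation $\calO_X\to F_*\calO_Y$ on $U$. Hence
\[\varphi-p\,c_\varphi\pmod{p^2}\]
is a lifting of $F$ on $U$.

Let $\psi=\varphi+ph$ be another local Frobenius lifting. Replacing $\varphi$ by $\psi$ replaces $D_f$ by $D_f+h(f)$. As $h(f)$ commutes with $D_f$, we get $c_\psi=c_\varphi+\bar h$. So $\varphi-pc_\varphi$ is independent of $\varphi$ modulo $p^2$. It does not depend on the coordinates, and it is compatible with restriction to smaller charts. These liftings therefore glue to a lifting $Y_2\to X_2$ of $F$.

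The converse is Wang's construction \cite{Wan24}, which we recall. Given a lifting of $F$ modulo $p^2$, lift it further to $W$ on each chart. For two such local liftings $\varphi,\psi$, the functions $h_i=(\psi(x_i)-\varphi(x_i))/p$ lie in $p\calO_\fY$, so they have divided powers. The Taylor isomorphisms
\[C_\psi(M)\to C_\varphi(M),\qquad1\otimes s\mapsto\sum_\alpha\frac{h^\alpha}{\alpha!}\otimes\xi^\alpha s\]
are independent of coordinates and satisfy the cocycle condition. They glue the equivalences of Theorem \ref{theo:shiho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ample}]
(1) We show that every Simpson correspondence $\Phi$ is linear. The sheaf of endomorphisms of $\Phi(\Ab/J^m)$ is $\Ab/J^m$. So the action of $\calO_X$ on these crystals gives a homomorphism of sheaves of $k$-algebras $\rho:\calO_X\to\Ab$. By Definition \ref{defi:simpson}, $\rho$ agrees modulo $J$ with the inclusion $\iota$.

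If $\rho\equiv\iota$ modulo $J^m$, then $\rho-\iota$ induces a derivation $\calO_X\to\Sym^mT_X$. This is a global section of $T_X\otimes\Sym^mT_X$, so it vanishes. Hence $\rho=\iota$. Every object of $\Conn_1$ is locally a quotient of a direct sum of modules $\Ab/J^m$, so $\Phi$ is linear.

(2) It suffices to check the hypothesis of (1) and to show that $F$ does not lift. For both we may assume that $k$ is algebraically closed. Let $\gamma:C\to X$ be a non-constant map from a smooth projective curve. The bundle $\gamma^*\Omega^1_X$ is ample, hence $p$-ample \cite[\S7]{Har66}. So an iterated Frobenius pull-back of $\gamma^*T_X$ is a subbundle of a direct sum of line bundles of negative degree. The same then holds for $\gamma^*(T_X\otimes\Sym^mT_X)$, which therefore has no nonzero sections. Such curves cover $X$, so the hypothesis of (1) holds.

A lifting $\varphi$ of $F$ modulo $p^2$ would give a nonzero section $\det(d\varphi/p)$ of $\omega_Y^{1-p}$ (\cite{MS87}, \cite{AWZ21}). This is impossible because $\omega_Y$ is ample.
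\end{proof}

\section{Generating functions for the group $\G$}

\subsection{Symbols}

Let $\Omega_m$ be the sheaf on $X$ of $1$-forms of weight $m$ on $T^*X$, where $\xi_i$ and $d\xi_i$ have weight $1$. To a derivation $\delta$ we attach its contraction with the symplectic form,
\[\delta^\flat=\sum_i\big(\delta(x_i)\,d\xi_i-\delta(\xi_i)\,dx_i\big).\]
This does not depend on the coordinates.

For $m\geq2$ and $n\geq1$ define subgroups of $\G$ by
\[\G_m=\{\sigma:(\bar\sigma-\id)J^j\subset J^{j+m-1}\text{ for all }j\geq0\},\qquad\G^{(n)}=\{\sigma:\sigma\equiv\id\bmod p^n\}.\]
We have $\bigcap_m\G_m=\G^{(1)}$. We also have $\G_2=\G$. Indeed, write $\bar\sigma(\xi_i)\equiv\sum_jc_{ij}\xi_j$ modulo $J^2$. Since $\bar\sigma(x_j)\equiv x_j$ modulo $J$, the identity $\{\bar\sigma\xi_i,\bar\sigma x_j\}=\delta_{ij}$ gives $c_{ij}=\delta_{ij}$. As $\sigma(\xi_i)-\xi_i$ lies in $\A_+$, it follows that it lies in $I^2$. Therefore
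\begin{equation}\label{eq:trivial on gr}
\G\text{ acts trivially on }I^m/I^{m+1}\text{ for all }m\geq0.
\end{equation}

For $\sigma\in\G_m$, the map $\bar\sigma-\id$ induces a derivation $\delta$ of degree $m-1$ of $\Sym\,T_X$. Put $s_m(\sigma)=\delta^\flat$. For $\sigma\in\G^{(n)}$, the map $(\sigma-\id)/p^n$ induces a continuous derivation $\delta$ of $\Ab$ preserving $J$. Put $t_n(\sigma)=\delta^\flat$. We obtain homomorphisms
\[s_m:\G_m\to\Omega_m,\qquad t_n:\G^{(n)}\to\prod_{m\geq1}\Omega_m,\]
with kernels $\G_{m+1}$ and $\G^{(n+1)}$. The goal of this section is to find their images on a chart $U$. From now until the end of the section, $\A$ stands for $\A(U)$.

\subsection{The parametrization}

\begin{lemma}\label{lemma:etale}
\begin{enumerate}
\item Let $K=p^n\A+I^j$. If two $W$-algebra homomorphisms $R\to\A$ agree modulo $I$, and agree on the $x_i$ modulo $K$, then they agree modulo $K$.
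\item Let $x_i'\in x_i+I$ and $\xi_i'\in\A_+$ satisfy $\bar\xi_i'\equiv\xi_i$ modulo $J^2$ and
\[[x_i',x_j']=[\xi_i',\xi_j']=0,\qquad[\xi_i',x_j']=p\,\delta_{ij}.\]
Then there is a unique $\sigma\in\G(U)$ with $\sigma(x_i)=x_i'$ and $\sigma(\xi_i)=\xi_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ideals $p^aI^b+p^{a+1}\A$ induce a finite filtration of $I/K$. Its graded pieces are $\A/I$-modules on which the left and right actions agree. At each step the difference of the two homomorphisms is a derivation into a graded piece. It kills the $x_i$, so it is zero.

(2) Uniqueness follows from (1). We first construct a homomorphism $\rho:R\to\A$ with $\rho(x_i)=x_i'$ and $\rho(f)\equiv f$ modulo $I$. Modulo $p$ it exists because $R/p$ is \'etale over $k[x]$. Suppose that it is given modulo $p^n$, and put
\[E=R/p^{n+1}\times_{\A/p^n}\A/p^{n+1}.\]
This ring is an extension of $R/p^{n+1}$ by the central square-zero ideal $p^n\A/p^{n+1}\A$. Its commutator descends to a biderivation of $R/p^{n+1}$. The biderivation vanishes on the $x_i$, because the elements $(x_i,x_i')$ of $E$ commute. So $E$ is commutative, and \'etaleness lifts $\rho$ modulo $p^{n+1}$.

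The map $f\mapsto[\xi_i',\rho(f)]-p\rho(\partial_if)$ is a derivation of $R$ into the bimodule $\A$, and it kills the $x_j$. By induction it vanishes modulo every $p^n$. Hence
\[\sigma\Big(\sum f_\alpha\xi^\alpha\Big)=\sum\rho(f_\alpha)\,\xi'^{\,\alpha}\]
is an algebra homomorphism. It is bijective because it is so modulo $p$. It maps $\A_+$ into $\A_+$. The induced map on $\A/\A_+=R$ is the identity modulo $p$, hence bijective, so $\sigma(\A_+)=\A_+$. By uniqueness the construction commutes with restriction to smaller charts, so $\sigma$ is an automorphism of the sheaf.
\end{proof}

Let $S=R[[\eta_1,\dots,\eta_d]]$ be the commutative power series ring, and let $\m=(p,\eta)$. We give $\eta_i$ weight $1$. Call a $1$-form
\[\omega=\sum_ia_i\,dx_i+\sum_ib_i\,d\eta_i,\qquad a_i,b_i\in S,\]
\emph{admissible} if it is closed, $a_i\in(\eta)$, and $b_i\equiv x_i$ modulo $\m$. In that case $\partial a_i/\partial\eta_j=\partial_ib_j\equiv\delta_{ij}$ modulo $\m$, so $\bar a_i\equiv\eta_i$ modulo $(\eta)^2$.

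For $\sigma\in\G(U)$ define
\[N_\sigma:S\to\A,\qquad\sum f_\alpha\eta^\alpha\mapsto\sum f_\alpha\,\sigma(\xi)^\alpha .\]
Modulo $p$ this is a filtered ring isomorphism, which sends $\eta_i$ to $\xi_i$ on the associated graded ring. So $N_\sigma$ is bijective. It fixes $R$ and identifies $(\eta)$ with $\A_+$. Let $\omega_\sigma$ be the form with coefficients
\[a_i=N_\sigma^{-1}(\xi_i),\qquad b_i=N_\sigma^{-1}(\sigma(x_i)).\]

\begin{prop}\label{prop:generating}
The form $\omega_\sigma$ is admissible, and every admissible form is $\omega_\sigma$ for some $\sigma\in\G(U)$.
\end{prop}

\begin{proof}
For any form $\omega$ as above, consider the operators
\[L_i=a_i+p\,\partial_i,\qquad M_i=b_i+p\,\partial/\partial\eta_i\]
on $S$. Since $S$ is $p$-torsion free, these $2d$ operators commute if and only if $\omega$ is closed.

Take $\omega=\omega_\sigma$ and $c=f\eta^\alpha$. The relations $\xi_if=f\xi_i+p\,\partial_if$ and $\xi^\alpha x_i=x_i\xi^\alpha+p\,\partial\xi^\alpha/\partial\xi_i$ give
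\[\xi_i\cdot N_\sigma(c)=N_\sigma(L_ic),\qquad N_\sigma(c)\cdot\sigma(x_i)=N_\sigma(M_ic).\]
The left multiplications by the $\xi_i$ and the right multiplications by the $\sigma(x_i)$ all commute. So $\omega_\sigma$ is closed. The other two conditions hold because $\xi_i\in\A_+$ and $\sigma(x_i)\in x_i+I$.

Conversely, let $\omega$ be admissible. We have $L_i\m^j\subset\m^{j+1}$. So $S$ becomes a left $\A$-module, with $R$ acting by multiplication and $\xi_i$ acting by $L_i$. The map $e:\A\to S$, $a\mapsto a\cdot1$, is bijective, because modulo $p$ it is the ring homomorphism $\xi_i\mapsto\bar a_i$. It fixes $R$ and identifies $\A_+$ with $(\eta)$.

The operators $M_i$ and the multiplications by $\eta_i$ are continuous, and they commute with $R$ and with all $L_j$. So they are endomorphisms of the free left $\A$-module $S$. Hence there are $x_i',\xi_i'\in\A$ with
\[e(ax_i')=M_i\,e(a),\qquad e(a\xi_i')=\eta_i\,e(a)\qquad(a\in\A).\]
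We have $e(x_i')=b_i$, $e(\xi_i')=\eta_i$ and $M_j\eta_i-\eta_iM_j=p\,\delta_{ij}$. So $x_i',\xi_i'$ satisfy the hypotheses of Lemma \ref{lemma:etale}(2), and they define an element $\sigma\in\G(U)$. Since $e(f\xi'^{\,\alpha})=f\eta^\alpha$, we have $N_\sigma=e^{-1}$. Finally $e(\xi_i)=a_i$ and $e(x_i')=b_i$, so $\omega_\sigma=\omega$.
\end{proof}

Put $\beta_\sigma=\omega_\sigma-d(\sum_ix_i\eta_i)$. Under $N_\sigma$, its coefficients of $dx_i$ and $d\eta_i$ become
\begin{equation}\label{eq:coefficients}
\xi_i-\sigma(\xi_i)\qquad\text{and}\qquad\sigma(x_i)-x_i .
\end{equation}
By Lemma \ref{lemma:etale}(1), membership in $\G_m$ or $\G^{(n)}$ can be tested on the $x_i$ and $\xi_i$. Identifying $\eta_i$ with $\xi_i$, we obtain the following.

\begin{lemma}\label{lemma:symbols}
\begin{enumerate}
\item We have $\sigma\in\G_m$ if and only if $\bar\beta_\sigma$ has no component of weight less than $m$. In that case $s_m(\sigma)$ is its component of weight $m$.
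\item We have $\sigma\in\G^{(n)}$ if and only if $p^n$ divides $\beta_\sigma$. In that case $t_n(\sigma)=\beta_\sigma/p^n\bmod p$.
\item If $\beta_\sigma$ is homogeneous of weight $m$, then $\sigma\equiv\id$ modulo $I^{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three parts follow from \eqref{eq:coefficients}. For (1), $\overline N_\sigma$ is the identity on the associated graded ring. For (2), $N_\sigma$ is $W$-linear, and $\overline N_\sigma$ is the identity when $\sigma\in\G^{(1)}$. For (3), use $N_\sigma((\eta)^{m-1})\subset I^{m-1}$ and Lemma \ref{lemma:etale}(1).
\end{proof}

\subsection{Closed forms modulo $p$}

For $m\geq1$, let $\calH_m(U)\subset\Omega_m(U)$ be the group of reductions modulo $p$ of the closed $1$-forms of weight $m$ on $R[\eta]$. Part (1) of the next lemma is a graded version of a standard fact (cf.\ \cite[Chapter 0]{Ill79}).

\begin{lemma}\label{lemma:H}
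\begin{enumerate}
\item $\calH_m(U)$ consists of the sums
\[\sum_{p^r\mid m}f_r^{\,p^r-1}df_r,\qquad f_r\in\Gamma(U,\Sym^{m/p^r}T_X).\]
In particular it does not depend on the coordinates.
\item If \eqref{eq:vanishing} holds, then $\check{\hol}^1(\{U_i\},\calH_m)=0$ for every finite covering of $X$ by charts.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lifting the $f_r$ lifts such a sum to a closed form.

For the converse, we claim that a homogeneous $g\in R[\eta]$ with $dg\equiv0\bmod p^e$ can be written as
\[g=\sum_{i=0}^ep^ig_i^{\,p^{e-i}}\]
with homogeneous $g_i$. This is trivial for $e=0$. Suppose that $g$ has this form and that $dg\equiv0\bmod p^{e+1}$. Then $\sum_i\bar g_i^{\,p^{e-i}-1}d\bar g_i=0$. The Cartier operator $C$ kills $df$, and it sends $f^{p^r-1}df$ to $f^{p^{r-1}-1}df$ for $r\geq1$. Applying $C^e,C^{e-1},\dots$ in turn, we get $d\bar g_i=0$ for all $i$. So $g_i\equiv h_i^p\bmod p$ with $h_i$ homogeneous, and
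\[p^ig_i^{\,p^{e-i}}\equiv p^ih_i^{\,p^{e+1-i}}\pmod{p^{e+1}}.\]
This proves the claim for $e+1$.

Now let $\beta$ be closed of weight $m=p^eu$ with $p\nmid u$. By Euler's formula, $p^e\beta=dg$ for some $g$ of weight $m$. The claim gives $\beta=\sum_ig_i^{\,p^{e-i}-1}dg_i$.

(2) Filter $\calH_m$ by the kernels of $C^{r+1}$. By (1), $C^r$ identifies the $r$-th graded piece with $d(\Sym^jT_X)$, where $j=m/p^r$. The sequence
\[0\to\Sym^{j/p}T_X\xrightarrow{\,f\mapsto f^p\,}\Sym^jT_X\xrightarrow{\,d\,}d(\Sym^jT_X)\to0\]
is exact on sections over every chart; the first term is zero if $p\nmid j$. So \eqref{eq:vanishing} implies that $\check\hol^1$ of each graded piece vanishes.
\end{proof}

\begin{cor}\label{cor:images}
For every chart $U$, every $m\geq2$ and every $n\geq1$,
\[s_m\big(\G_m(U)\big)=\calH_m(U),\qquad t_n\big(\G^{(n)}(U)\big)=\prod_{j\geq1}\calH_j(U).\]
Each element of $\calH_m(U)$ has a preimage under $s_m$ which is the identity modulo $I^{m-1}$.
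\end{cor}

\begin{proof}
The homogeneous components of $\beta_\sigma$ are closed, so Lemma \ref{lemma:symbols} gives the inclusions from left to right. Conversely, $d(\sum x_i\eta_i)+\beta$ is admissible if $\beta$ is closed of weight $m\geq2$. It is also admissible if $\beta$ is $p^n$ times a series of closed forms of positive weights. Apply Proposition \ref{prop:generating} and Lemma \ref{lemma:symbols}.
\end{proof}

\section{The non-linear Simpson correspondence}

We now assume \eqref{eq:vanishing}. Fix a finite ordered covering of $X$ by charts $U_i$, with local Frobenius liftings $\varphi_i$. Put $P_i=P_{\varphi_i}$, $U_{ij}=U_i\cap U_j$, and so on.

\subsection{Gluing the bimodules}

We first glue the $P_i$ as modules with connection, and then we correct their right actions.

\begin{prop}\label{prop:glue1}
There are isomorphisms $g_{ij}:P_j\to P_i$ on $U_{ij}$, for $i<j$, such that $\epsilon g_{ij}=\epsilon$ and $g_{ij}g_{jl}=g_{il}$.
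\end{prop}

\begin{proof}
Choose any isomorphisms $g_{ij}$ as in Lemma \ref{lemma:transition}(2). By part (1) of that lemma, $g_{ij}g_{jl}g_{il}^{-1}$ is right multiplication by an element $u_{ijl}\in1+\A_+(U_{ijl})$.

Filter the group $1+\A_+$ by the subgroups $1+(\A_+\cap I^m)$. This filtration is central, with graded pieces
\[E_m=(\A_+\cap I^m)/(\A_+\cap I^{m+1}).\]
On a chart, $E_m$ has the $\calO_X$-basis $p^{m-|\alpha|}\xi^\alpha$, $1\leq|\alpha|\leq m$. Filtering by $|\alpha|$ shows that $E_m$ is an iterated extension of the sheaves $\Sym^jT_X$, $1\leq j\leq m$. So $\hol^2(X,E_m)=0$. By Lemma \ref{lemma:transition}(3) and \eqref{eq:trivial on gr}, conjugation by $g_{ij}$ acts trivially on $E_m$.

Suppose that all $u_{ijl}\equiv1$ modulo $I^m$. By associativity of composition, their classes form a \v Cech $2$-cocycle in $E_m$, and this is a coboundary. Composing the $g_{ij}$ with right multiplications by suitable elements of $1+(\A_+\cap I^m)$, we achieve $u_{ijl}\equiv1$ modulo $I^{m+1}$. These corrections converge $I$-adically, and in the limit $u_{ijl}=1$.
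\end{proof}

Put $\sigma_{ij}=\sigma_{g_{ij}}\in\G(U_{ij})$. Then $\sigma_{ij}\sigma_{jl}=\sigma_{il}$.

\begin{prop}\label{prop:glue2}
There are $\tau_i\in\G_p(U_i)$ with $\sigma_{ij}=\tau_i\tau_j^{-1}$.
\end{prop}

\begin{proof}
First we check that $\sigma_{ij}\in\G_p$. Since $\bar\sigma_{ij}$ fixes $\calO_X$, formula \eqref{eq:coefficients} shows that $\bar\beta_{\sigma_{ij}}$ involves only the differentials $dx$. This form is closed, so its coefficients are killed by all $\partial/\partial\eta$. They have no constant term, so they have weights at least $p$. Now apply Lemma \ref{lemma:symbols}(1).

Suppose that the cocycle $(\sigma_{ij})$ lies in $\G_m$ for some $m\geq p$. By Corollary \ref{cor:images}, $(s_m(\sigma_{ij}))$ is a \v Cech cocycle in $\calH_m$. By Lemma \ref{lemma:H}(2) it equals $(\beta_i-\beta_j)$ for some $\beta_i\in\calH_m(U_i)$. Choose $\tau_{i,m}\in\G_m(U_i)$ with $s_m(\tau_{i,m})=\beta_i$ and $\tau_{i,m}\equiv\id$ modulo $I^{m-1}$. The cocycle $\tau_{i,m}^{-1}\sigma_{ij}\tau_{j,m}$ lies in $\G_{m+1}$, and we repeat the argument with it. The products $\tau_{i,p}\tau_{i,p+1}\cdots$ converge $I$-adically in $\G_p(U_i)$. So we are reduced to a cocycle in $\bigcap_m\G_m=\G^{(1)}$.

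Suppose now that the cocycle lies in $\G^{(n)}$. The same argument, with $t_n$ and $\prod_{m\geq1}\calH_m$, moves it into $\G^{(n+1)}$ by elements of $\G^{(n)}(U_i)$. These corrections converge $p$-adically, and in the limit the cocycle is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Give $P_i$ the new right action $q*a=q\,\tau_i(a)$. Then
\[g_{ij}(q*a)=g_{ij}(q)\,\sigma_{ij}\tau_j(a)=g_{ij}(q)*a .\]
So the $P_i$ glue to a sheaf $P$ on $X$ of $\calO_\fY$-modules with connection, with a commuting right action of $\A$ and a map $\epsilon:P\to\calO_\fY$. Define
\[\Phi(M)=P\otimes_\A M.\]
On $U_i$ this is $C_{\varphi_i}(M^{\tau_i})$. By Theorem \ref{theo:shiho} and Lemma \ref{lemma:twist}, $\Phi:\Conn_n\to\Crys_n$ is locally an equivalence. It is therefore an equivalence of stacks, and it has property (1).

The $\tau_i$ preserve $\A_+$ and act trivially on $\A/I$. So $\epsilon$ identifies $\Phi(\calO_{X_n})$ with $\calO_{Y_n}$, and it identifies $\Phi(M)$ with $F^*M$ when $IM=0$. Thus $\Phi$ is a Simpson correspondence. Property (2) holds for every Simpson correspondence, as we show in the Appendix.

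For (3), note that $\tau_i\in\G_p$ acts trivially on $\Ab/J^{p-1}$. So on $\Ab/J^{p-1}$-modules, $\Phi$ is obtained by gluing the functors $C_{\varphi_i}$. The same is true of the inverse Cartier transform, with the sign convention of \cite{LSZ15}. Both gluings are the identity on modules with zero Higgs field. Hence they differ by a $1$-cocycle with values in $1+J/J^{p-1}$. This cocycle is a coboundary by \eqref{eq:vanishing}.

The last assertion of the theorem follows from (1) by passing to the limit over $n$.
\end{proof}

\begin{rmk}
The first obstruction met in Proposition \ref{prop:glue2} comes from the class studied in \cite{Yu24}. Let $y_j$ be the coordinates on $\fY$ corresponding to the $x_j$, and put $\zeta_{ij}=p^{-1}\partial\varphi(x_i)/\partial y_j$. The $p$-curvature of $P_\varphi/p$ along $\partial/\partial y_j$ is multiplication by $-\xi_j+\sum_i\zeta_{ij}^p\xi_i^p$. If $\psi(x_i)=\varphi(x_i)+ph_i$ and $g:P_\psi\to P_\varphi$ is as in Lemma \ref{lemma:transition}, it follows that
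\[s_p(\sigma_g)=-d\Big(\sum_ih_i^p\,\xi_i^p\Big),\]
where $h_i^p$ is viewed as a function on $X$. So the obstruction to lifting Frobenius, which lies in $\hol^1(X,T_X\otimes F_*\calO_Y/\calO_X)$, enters at this step through its image in $\hol^1(X,\calH_p)$. For $\mathrm{SL}_3/B$ the class is nonzero and its image is zero.
\end{rmk}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
We may assume that $k$ is algebraically closed. Since
\[\hol^i(T^*X,\calO)=\bigoplus_m\hol^i(X,\Sym^mT_X),\]
it is enough to show that $\hol^i(T^*X,\calO)=0$ for $i=1,2$.

(1) Kumar, Lauritzen and Thomsen \cite{KLT99} proved that $\hol^i(T^*(G/B),\calO)=0$ for all $i>0$ in good characteristic.

(2) Over $\mathbb{Z}$, the moment map $T^*(G/P)\to\mathfrak{g}^*$ is proper. So the groups $\hol^i(T^*(G/P),\calO)$ are finitely generated modules over $\Sym\,\mathfrak{g}$. Over $\mathbb{Q}$ the moment map is generically finite and its source has trivial canonical bundle. By the Grauert--Riemenschneider theorem, the groups with $i>0$ vanish over $\mathbb{Q}$. They are thus killed by a single nonzero integer, and the vanishing holds modulo every prime not dividing it.

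(3) Let $V=\Hom(k^a,k^b)^N$ and $H=(\mathrm{GL}_a\times\mathrm{GL}_b)/\mathbb{G}_m$. The stable locus $V^s$ is an $H$-torsor over $X$. An unstable representation has a subrepresentation of dimension $(a',b')$ with $a'>0$ and $b'<b$. So the complement of $V^s$ has codimension at least $N-a^2-b^2$, and we take $N$ so large that this is at least $\dim H+4$.

The variety $T^*X$ is the quotient by $H$ of the zero locus of the moment map on $V^s\times V^*$. By the Koszul resolution of this zero locus, it suffices to show that
\[\hol^{i+j}\big([V^s\times V^*/H],\wedge^j\mathfrak{h}\big)=0\qquad\text{for }i=1,2\text{ and }0\leq j\leq\dim H.\]
By the codimension bound, this group equals $\hol^{i+j}(H,\wedge^j\mathfrak{h}\otimes k[V\times V^*])$. Since $p>a^2+b^2$, the module $\wedge^j\mathfrak{h}$ is a direct summand of $(\mathfrak{gl}_a\oplus\mathfrak{gl}_b)^{\otimes j}$. Coordinate rings of spaces of matrices have good filtrations. Good filtrations pass to tensor products and to direct summands, and they imply the vanishing of higher cohomology \cite[II.4]{Jan03}. So the group is zero.
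\end{proof}

\section*{Appendix: Comparison of cohomology}
\addcontentsline{toc}{section}{Appendix: Comparison of cohomology}

We show that every Simpson correspondence $\Phi$ modulo $p^n$ preserves de Rham cohomology. On each of the abelian categories $\Conn_n(X)$ and $\Crys_n(X)$, the hypercohomology of the de Rham complex is a $\delta$-functor whose term of degree zero is $\Hom(\calO,-)$. Since $\Phi$ is an equivalence preserving $\calO$, it suffices to show that both $\delta$-functors are effaceable. We use the usual linearization \cite[\S6]{BO78}.

Let $M$ be a module with a quasi-nilpotent $\lambda$-connection, where $\lambda$ is $1$ or $p$. On a chart $j:U\to X$ put
\[\widetilde M=\bigoplus_\alpha M|_U\cdot t^{[\alpha]},\]
where $t_1,\dots,t_d$ are divided power variables. Let a function $f$ act as multiplication by $\sum_\alpha\lambda^{|\alpha|}\partial^\alpha(f)\,t^{[\alpha]}$, which is a finite sum modulo $p^n$. Let $\nabla_{\partial_i}$ act as $\partial/\partial t_i$. Then $\widetilde M$ is a quasi-coherent module with a quasi-nilpotent $\lambda$-connection, and $s\mapsto\sum_\alpha\nabla^\alpha(s)\,t^{[\alpha]}$ embeds $M|_U$ in it.

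By the divided power Poincar\'e lemma, the de Rham complex of $\widetilde M$ is exact in positive degrees on sections over $U$. As $U$ and $j$ are affine, $j_*\widetilde M$ has no higher de Rham cohomology. Finally, $M$ embeds in the direct sum of the modules $j_*\widetilde M$ over a finite covering by charts.

\end{document}
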